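# Exact tunneling barriers and sharp asymptotics for the hard-core model on grids of any dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let Λ be a Cartesian product of d ≥ 2 graphs, each a path Pₙ on {0,…,n−1} with n ≥ 2, or an even cycle C₂ₖ with k ≥ 2. Let 𝓔 and 𝓞 be its even and odd sites.

The hard-core Metropolis chain with fugacity λ = e^β moves on the independent sets of Λ. At each step it picks a uniform site. If the site is occupied, it is emptied with probability 1/λ. If the site and its neighbours are empty, it is occupied.

Let **e** and **o** be the configurations occupying 𝓔 and 𝓞, and let τ be the hitting time of **o** from **e**. Put U(σ) = |𝓔| − |σ|. The *barrier* Γ is the minimum, over paths from **e** to **o**, of the maximum of U along the path.

### Previous results

For d = 2, Nardi, Zocca and Borst [1, Theorems 2.1–2.2] gave formulas for Γ. They proved that 𝔼τ = λ^{Γ+o(1)} and that τ/𝔼τ is asymptotically exponential as λ → ∞.

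Zocca [2] treated the triangular lattice. Baldassarri, Jacquier and Zocca [3] described the essential saddles on the square two-dimensional torus. Den Hollander, Nardi and Taati [4] related the problem to bipartite isoperimetry. They obtained sharp asymptotics when the two classes have fugacities of different orders, which excludes the present model.

For tori of dimension d ≥ 3 there are slow-mixing bounds [5, 6], but these do not determine Γ. To my knowledge, neither the barrier of general grids with d ≥ 3 nor the prefactor of 𝔼τ for d = 2 was known.

### New results

Replace every factor C₂ₖ of Λ by P₂ × Pₖ. This gives a box Q with sides n₁ ≤ … ≤ n_p. Write [n] = 1 + q + … + q^{n−1}, with [0] = 0, and write F⟨k⟩ for the coefficient of q^k in a power series F. Set

$$R_i=\sum_{j\ge i}(n_j-1),\qquad G_i=\prod_{j\ge i}[n_j],\qquad F_i=[n_i-1]G_{i+1},\qquad W=\frac{[n_1-2]G_2}{1+q}.$$

Let h = ⌊R₁/2⌋ and define

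$$\gamma(\Lambda)=1+w+\sum_{i=2}^pF_i\langle\lfloor R_i/2\rfloor\rangle,\qquad 
w=\begin{cases}\min(W\langle h-1\rangle,W\langle h-2\rangle),&|\Lambda|\text{ even},\\ W\langle 2\lfloor (h-1)/2\rfloor\rangle,&|\Lambda|\text{ odd}.\end{cases}$$

**Theorem 1 (barrier).** We have Γ = γ(Λ) in each of the following cases:

- (a) some factor is a cycle or P₂, which covers all tori and cylinders;
- (b) all factors are paths with an odd number of vertices;
- (c) Λ is a cube Pₙ^d;
- (d) d = 2.

For the remaining open boxes, γ(Λ⁻) − 1 ≤ Γ ≤ γ(Λ), where Λ⁻ is obtained by shortening each even side by one. In particular, Γ = γ(Λ)(1 − O_d(1/n₁)) for these boxes.

I do not prove equality for those remaining boxes. As examples of the exact formula, for even n,

$$\Gamma(C_n^3)=\tfrac34n^2+\lfloor n/4\rfloor+1,\qquad \Gamma(P_n^3)=\lceil 3n^2/8\rceil+n/2 .$$

For Pₘ × Pₙ with m ≤ n and mn even, we obtain Γ = ⌊m/2⌋ + 1. For odd m this corrects the value ⌈m/2⌉ + 1 stated in the arXiv version of [1]. For instance, on P₃ × P₄, occupy (0,3), (2,3), (1,2), (0,1), (2,1), (1,0) in this order, emptying even sites only when necessary. Then U never exceeds 2.

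**Theorem 2 (sharp asymptotics).** For every Λ there is a rational κ > 0 such that

$$\mathbb E\tau=\kappa\lambda^{\Gamma}(1+O(1/\lambda)).$$

The Wasserstein-1 distance between τ/𝔼τ and Exp(1) is O(1/λ). The same statements hold for the transition from **o** to **e**, with Γ replaced by Γ′ = Γ − U(**o**). The spectral gap is of order λ^{−Γ′}, and the mixing time is λ^{Γ′+o(1)}.

**Theorem 3 (prefactor).** Let Λ = C_K × C_L with 4 ≤ K ≤ L. Put ν = 2 if K = L, and ν = 1 otherwise. As L → ∞, uniformly in K,

$$\kappa=\frac{K^2L}{\nu\binom K{K/2}\binom{K-2}{K/2-1}}\bigl(1+O(L^{-1/3})\bigr).$$

In particular, κ ∼ πL⁴4^{−L} on the L × L torus.

### Sources of the methods

Section 3 adapts the compression proofs of Clements–Lindström [7] and Bollobás–Leader [8] to a single parity class. When n₁ = 2, its inequality is the known vertex-isoperimetric theorem for grids, due to Moghadam and to [8]. The replacement of C₂ₖ by P₂ × Pₖ is due to Bezrukov and Leck [9]. The sum in γ extends the bandwidth formula of Billera and Blanco [10]. Even open cubes need a different argument, which follows the whole transition (Section 5).

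Theorem 2 uses standard potential theory [11]. The separation of bulk and end effects in Theorem 3 follows the approach of Kim and Seo to Ising and Potts models [12].

## 2. Sweeps and compressions

Encode σ by the *state* S = (σ ∩ 𝓞) ∪ (𝓔 ∖ σ). States are exactly the sets containing all neighbours of their odd elements. In this encoding **e** = ∅, **o** = Λ and

$$U(S)=|S\cap\mathcal E|-|S\cap\mathcal O|.$$

A region with a perfect matching contributes at least 0 to U. A cycle contributes 0 if S contains it or misses it. Otherwise S meets the cycle in arcs with even endpoints, and each arc contributes 1.

For a subset A of one class, let N(A) be its neighbourhood and put Δ(A) = |N(A)| − |A|. A *sweep* is a sequence of subsets of 𝓞, from ∅ to 𝓞, in which each step adds or removes one element. Its *cost* is the maximum of Δ(A) over the sets A reached by an addition.

**Lemma 4.** Some sweep has cost at most Γ − 1. Every increasing sweep has cost at least Γ − 1.

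*Proof.* The odd parts of the states on an optimal path form a sweep, after repetitions are deleted. Just before an addition produces A, the state contains N(A), so U ≥ Δ(A) + 1.

Conversely, follow an increasing sweep, adding the missing neighbours of each odd site just before the site itself. The maximum of U is at most the cost plus one. ∎

A *compression* from a bipartite graph F to a bipartite graph F′ is a map c from subsets of each class of F to subsets of the corresponding class of F′. It must preserve cardinality and inclusion, and satisfy N(cX) ⊆ c(N(X)).

Let A lie in one class of F × G, and apply c to each fibre A_v, v ∈ G. The fibre over v of the new neighbourhood is

$$N(cA_v)\cup\bigcup_{u\sim v}cA_u\ \subseteq\ c\bigl(N(A)_v\bigr).\tag{1}$$

So Δ does not increase. Sweeps are mapped to sweeps of no larger cost, and increasing sweeps stay increasing. The condition N(cX) ⊆ c(N(X)) is needed only for the fibres X = A_v.

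Suppose the classes of F′ are ordered so that neighbourhoods of initial segments are initial segments. Let cX be the initial segment of size |X|. The condition then reduces to |N(cX)| ≤ |N(X)|. We use three compressions.

**(C1) Odd paths.** Order P₂ₖ₊₁ from one end. A nonempty set X of odd sites has at least |X| + 1 neighbours. A set X of even sites has at least min(|X|, k). Initial segments attain both bounds.

**(C2) Cycles and ladders.** Let F, F′ ∈ {C₂ₖ, P₂ × Pₖ}. Both graphs are Hamiltonian, so |N(X)| ≥ min(|X| + 1, k) for X ≠ ∅. Equality holds for initial segments if the cycle is ordered 0, 1, −1, 2, −2, … and the ladder is ordered by its Pₖ-coordinate.

**(C3) Diagonals of a square.** In Pₙ × Pₙ, fix a diagonal direction and slide the points of X as far as possible along each diagonal. Two consecutive diagonals induce a path with an odd number of vertices. Hence this is a compression by (C1).

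## 3. Isoperimetry in one parity class

Let Q be a box with sides 2 ≤ n₁ ≤ … ≤ n_p, where p ≥ 2. Let Q_r be the layer of vertices of *level* |x| = Σxᵢ = r. Write x ≺ y if |x| < |y|, or if |x| = |y| and x >_lex y. Let I_x be the initial segment of the class of x that ends at x.

For x ∈ Q_r,

$$N(I_x)=\{z\in Q_{r+1}:z>_{\rm lex}x\}\cup Q_{r-1}\cup Q_{r-3}\cup\cdots.\tag{2}$$

Indeed, the first neighbour of z ≠ 0 is obtained by lowering its last nonzero coordinate. For z ∈ Q_{r+1}, this neighbour is ≥_lex x exactly when z >_lex x. Thus neighbourhoods of initial segments are initial segments.

Call A *monotone* if it is closed under the moves −2eᵢ that stay in Q.

**Proposition 5.** Let A be a monotone subset of one class, and let I be the initial segment of that class with |I| = |A|. Then Δ(A) ≥ Δ(I).

*Proof.* Assume A ≠ ∅. We use induction on p.

*The case p = 2.* Consecutive layers induce a path. Counting the upper neighbours of each A ∩ Q_r gives

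$$\Delta(A)\ge \mathbf 1_{0\in N(A)}+\#\{r\le n_1-2:A\cap Q_r\ne\emptyset\}-\#\{n_2-1\le r\le R_1:Q_r\subseteq A\},\tag{3}$$

with equality for initial segments.

If A contains the top corner, monotonicity makes N(A) the whole opposite class, and we are done. Otherwise Q_r ⊆ A forces r < R₁. Every point of Q_{r−2} then has a coordinate that can be raised by 2, so Q_{r−2} ⊆ A. Hence I contains every layer that A contains.

If A meets Q_r with r ≥ 3, then it meets Q_{r−2}. In the odd class this gives 0 ∈ N(A). In the even class, if 0 ∉ A then (1,1) ∈ A. In that case we replace the last element of A by 0, which preserves monotonicity and does not enlarge N(A).

The layers met by A now form an initial run in their class. So A meets every layer that I meets, and (3) gives the claim.

*The case p ≥ 3.* Fix i and replace every section {xᵢ = j} of A by an initial segment of the same size. This preserves monotonicity. By induction and (1), it does not increase Δ.

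Every nontrivial replacement lowers the sum of the ranks of the elements. We may therefore assume that A is *stable*: if y ∈ A, and x ≺ y lies in the same class and shares a coordinate with y, then x ∈ A.

Any two neighbours of a vertex z share a coordinate. For stable A, it follows that z ∈ N(A) exactly when the first neighbour of z is in A. Hence |N(A)| = Σ_{x∈A} μ(x), where μ(x) counts the vertices whose first neighbour is x. We have

- μ(x) ≥ 1 if x_p = 0;
- μ(x) = 1 if 0 < x_p < n_p − 1;
- μ(x) = 0 if x_p = n_p − 1.

Suppose A ≠ I. Let x be the first missing element and y the last element of A. Then x ≺ y, so they differ in every coordinate. We claim that x_p > y_p. Given this, replacing y by x preserves stability and does not increase |N(A)|, and repeating the replacement reaches I.

Suppose instead that x_p < y_p. Start from z = y. While z_p > x_p, move one unit from coordinate p to the last non-maximal coordinate before p. By stability, z stays in A.

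If we get stuck with z_p > x_p, then z ≥ x coordinatewise. We can descend from z to x two units at a time, so x ∈ A.

Otherwise we reach z_p = x_p, and it suffices to show x ⪯ z. This is clear if |x| < |y|. If |x| = |y|, then x₁ > y₁. Either z₁ = y₁ < x₁, or z₂,…,z_{p−1} are all maximal. In the latter case z₁ ≤ x₁, with equality only if z = x.

So x ∈ A in every case, a contradiction. ∎

We now evaluate Δ on initial segments. We use the standard fact that products of symmetric unimodal polynomials with nonnegative coefficients are symmetric and unimodal. Put V = (1+q)W = [n₁−2]G₂.

**Lemma 6.** Let tᵢ = xᵢ + … + x_p. Then

$$\Delta(I_x)=W\langle t_1-1\rangle+\sum_{i=2}^pF_i\langle t_i\rangle.\tag{4}$$

The maximum over a class is W⟨r−1⟩ + Σ_{i≥2} Fᵢ⟨⌊Rᵢ/2⌋⟩, where r ∈ {h−1, h} has the parity of the class.

*Proof.* Use (2), and group the vertices y >_lex x by the first coordinate i in which they differ from x. In group i, the number at level t₁ + 1 minus the number at level t₁ is

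$$\sum_{j=x_i+1}^{n_i-1}\bigl(G_{i+1}\langle t_i+1-j\rangle-G_{i+1}\langle t_i-j\rangle\bigr).$$

This sum telescopes. With t_{p+1} = 0 and G_{p+1} = 1, we get

$$\Delta(I_x)=\frac{G_1}{1+q}\langle t_1-1\rangle-1+\sum_{i=1}^p\bigl(G_{i+1}\langle t_{i+1}\rangle-G_{i+1}\langle t_i-n_i+1\rangle\bigr).$$

Formula (4) follows from Gᵢ − q^{nᵢ−1}G_{i+1} = Fᵢ and G₁/(1+q) − q^{n₁−2}G₂ = W.

The polynomial Fᵢ has degree Rᵢ − 1, so its coefficient is largest at tᵢ = ⌊Rᵢ/2⌋. These choices are compatible, since each difference tᵢ − t_{i+1} is a rounding of (nᵢ−1)/2.

If n₁ = 2, then W = 0 and x₁ can be chosen to give either class. Suppose n₁ ≥ 3. Then V is unimodal with a mode at h − 1, and

$$W\langle r+1\rangle-W\langle r-1\rangle=V\langle r+1\rangle-V\langle r\rangle.$$

So along each parity class, W⟨r−1⟩ is unimodal with a maximum at r ∈ {h−1, h}. Both values of t₁ are feasible, because 1 ≤ h − ⌊R₂/2⌋ ≤ n₁ − 1. ∎

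## 4. Proof of Theorem 1, except for even cubes

**The upper bound.** The initial segments of the odd class form an increasing sweep of Q. If a side is even, a reflection exchanges the classes, so we may use the even class instead. Transfer the sweep to Λ by (C2). Lemmas 4 and 6 give Γ ≤ γ(Λ) for every Λ.

**Cases (a) and (b).** In case (a), transfer any A ⊆ 𝓞 to Q by (C2). Here n₁ = 2. Apply (C2) to the ladders in the coordinate planes (1,i) until nothing changes. This terminates because each change lowers the total of the coordinates other than the first. The resulting set is monotone. In case (b), use (C1) in all directions in the same way.

By Proposition 5, every A ⊆ 𝓞 satisfies Δ(A) ≥ Δ(I), where I is the initial segment of size |A|. A sweep reaches every positive cardinality by an addition. Lemmas 4 and 6 now give Γ ≥ γ(Λ).

**Case (d).** It remains to treat Pₘ × Pₙ with 3 ≤ m ≤ n and mn even. Put k = ⌊m/2⌋. Since 2w ≤ V⟨h−1⟩ ≤ m − 2, we have γ = 2 + w ≤ k + 1.

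Take a 2k × 2k square at a corner. Its complement has a perfect matching. Partition the square into k horizontal ladders, and also into k vertical ladders.

In any sweep, consider the first time that S = A ∪ N(A) meets all ladders of one family, say the horizontal one. This step is an addition. If S contained a horizontal ladder, A would have two sites in each vertical ladder. The preceding set would then already meet all vertical ladders, a contradiction.

So every horizontal ladder contributes at least 1 to U(S) = Δ(A). Thus Γ ≥ k + 1 ≥ γ.

**The remaining boxes.** Remove the slabs of Λ ∖ Λ⁻ one at a time. Each slab but the last has an even side, and hence a perfect matching. The last has a matching that misses one vertex. So Λ ∖ Λ⁻ contributes at least −1 to U. Restricting paths to Λ⁻ and using case (b) gives Γ ≥ γ(Λ⁻) − 1.

Put ε = |Λ|/(n₁n_d). The coefficients of each Fᵢ with i ≥ 2 are at most ε. The coefficients of

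$$(1-q)W=(1-q^{n_1-2})\frac{[n_d]}{1+q}\prod_{1<j<d}[n_j]$$

are at most 2ε in absolute value. Hence γ = ½ max_r V⟨r⟩ + O_d(ε).

By averaging, max_r V⟨r⟩ ≥ n₁ε/(3d). Shortening one side by one changes each coefficient of V by at most ε. This proves the stated relative error.

## 5. Even cubes

Let Λ = Pₙ × H, where H = Pₙ^{d−1}, d ≥ 3 and n ≥ 4 is even. Index the coordinates of H by 2,…,d. Write A_j ⊆ H for the sections of A, and Δ_H for Δ computed in H. Clearly Δ(A) ≥ Σ_j Δ_H(A_j). We show that every sweep costs at least γ − 1.

### Step 1: compress the sweep

Apply (C3) to all sets of the sweep simultaneously, in the directions −eᵢ ± e₁ with i ≥ 2, until nothing changes. The sets are then closed under these moves, so their sections are monotone. Replace the sections by initial segments, using Proposition 5 and (1), and repeat.

Every change lowers the total rank of the H-coordinates, so the process terminates. We may therefore assume the following throughout the sweep:

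> (∗) Each A_j is an initial segment. If y ∈ A_j, then all lower neighbours of y belong to the adjacent sections.

### Step 2: assign heights to sections

Let x ∈ H have tail sums tᵢ = ⌊Rᵢ/2⌋ for i ≥ 2, and put ρ = t₂. Extend z_ρ = x to a maximal chain z₀ < z₁ < … < z_{R₂} in the coordinatewise order. Going down, always lower the first nonzero coordinate. Going up, always raise the first non-maximal coordinate.

Define the *height* η_j = 1 + max{s : z_s ∈ A_j}. If there is no such s, take the maximum to be −1 or −2, according to the parity of the class of A_j. By (∗) and parity, |η_j − η_{j+1}| = 1.

Let δ_s be the coefficients of

$$\delta=\frac{G_2}{1+q}=[n]^{d-3}\cdot(1+q)(1+q^2+\dots+q^{n-2})^2 .$$

The factor after the dot has coefficients 1,1,2,2,…,2,2,1,1. So δ is symmetric and unimodal of degree R₂ − 1, with a mode at ρ. Also W = [n−2]δ.

**Lemma 7.** If 1 ≤ η_j = s ≤ R₂ − 1, then Δ_H(A_j) ≥ δ_s.

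*Proof.* We use a consequence of the symmetric chain decomposition [13]. In a box with top level R, layer k can be matched into layer k+1 if 2k+1 ≤ R. Layer k+1 can be matched into layer k if 2k+1 ≥ R.

The set B = H_{s−1} ∪ H_{s−3} ∪ ⋯ has Δ_H(B) = δ_s. There are two cases.

*Suppose A_j ⊇ B.* Put k = s + 1. The set A_j ∖ B consists of points y ∈ H_k with y >_lex z_k. It suffices to match these points upward. If k < ρ, the whole layer can be matched.

If k ≥ ρ, let i be the first coordinate in which y exceeds z_k. After coordinate i, the point z_k agrees with x. So the tail of y after coordinate i has level at most t_{i+1} − 1. Match these tails upward in the box on coordinates i+1,…,d, keeping the prefix fixed. The prefix determines i, so the resulting map is injective.

*Suppose A_j ⊆ B.* Put k = s − 1. By (2), N(B) ∖ N(A_j) consists of points y ∈ H_{k+1} with y <_lex z_k. Their lower neighbours lie in B ∖ A_j, so it suffices to match them downward. If k ≥ ρ, the whole layer can be matched.

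Otherwise let i be the first coordinate in which y is smaller than z_k. Again z_k agrees with x after coordinate i. The tail of y has level at least t_{i+1} + 2, and we match these tails downward. ∎

### Step 3: choose the time

Call an edge {j, j+1} of Pₙ *upper* if both heights are at least ρ. At the start no edge is upper, and at the end all are. Consider the first step after which at least n/2 edges are upper.

This step raises some η_k from ρ − 1 to ρ + 1. So it adds x to A_k, giving A_k = I_x, and the neighbours of k have height ρ.

Among the indices j ≠ k, let a have height above ρ and b have height below ρ. Assign to each j the edge leading from j towards k. The a edges were upper before the step, and the b edges are not upper after it. Hence a, b ≤ n/2 − 1.

We cannot have a = b = n/2 − 1. In that case only one index would have height ρ, so k would be an endpoint of Pₙ. The remaining heights would then all lie on one side of ρ, although a, b ≥ 1. We can therefore choose a′ ≥ a and b′ ≥ b with {a′, b′} = {n/2 − 2, n/2 − 1}.

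The heights η_j with j ≠ k fill an integer interval containing ρ. This interval lies in [ρ−b, ρ+a] ⊆ [1, R₂−1]. Lemma 7 and unimodality give

$$\sum_{j\ne k}\Delta_H(A_j)\ \ge\ (n-2-a-b)\,\delta_\rho+\sum_{s=\rho-b}^{\rho+a}\delta_s\ \ge\ \delta_\rho+\sum_{s=\rho-b'}^{\rho+a'}\delta_s\ =\ \delta_\rho+W\langle\rho+a'\rangle.$$

If R₂ is odd, then ρ + a′ ∈ {h−2, h−1}. If R₂ is even, then ρ + a′ ∈ {h−1, h}, and W⟨h⟩ = W⟨h−2⟩ because W is symmetric of degree 2h − 2. In both cases W⟨ρ+a′⟩ ≥ w.

Finally, apply (4) in H and use q[n−2] + [n] = (1+q)[n−1]. This gives

$$\Delta_H(I_x)+\delta_\rho=\sum_{i\ge2}F_i\langle t_i\rangle.$$

Thus Δ(A) ≥ γ − 1, which completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**Low-energy states.** If |Λ| is even, Λ has a Hamiltonian cycle. So U ≥ 1 except at **e** and **o**.

If |Λ| is odd, we claim that Δ(A) ≥ 2 for every nonempty proper subset A of 𝓞. By Section 4, it suffices to check this for A = I_x.

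The values W⟨0⟩, W⟨2⟩, …, W⟨R₁−2⟩ form a unimodal sequence with end values 1. So (4) proves the claim when t₂ < R₂. If t₂ = R₂ and I_x ≠ 𝓞, then n₁ ≥ 5 and 2 ≤ t₁ − 1 ≤ R₁ − 4. The claim then follows from W⟨2⟩ = 1 + d(d−1)/2 and W⟨R₁−4⟩ = d.

Hence, for odd |Λ|, the only states with U ≤ 1 are **e**, **o** and the single vacancies in **e**.

**The resistance.** The chain is reversible with weights λ^{−U}. An edge {S, S′} of *altitude* m = max(U(S), U(S′)) has conductance λ^{−m}/|Λ|. Let 𝓡_λ be the effective resistance between **e** and **o**.

Form a reduced network by contracting the edges of altitude below Γ, deleting those above Γ, and giving the others resistance 1. Its effective resistance 𝓡 is positive, finite and rational.

Use its equilibrium potential in Dirichlet's principle for the original network. Use its unit current, routed through the contracted edges, in Thomson's principle. The additional edges contribute a relative O(1/λ) in each case, so

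$$\mathcal R_\lambda=\kappa\lambda^\Gamma(1+O(1/\lambda)),\qquad \kappa=|\Lambda|\,\mathcal R.\tag{5}$$

**Hitting times.** Let {x, y} = {**e**, **o**}. Starting from x, the expected time spent at S before hitting y is

$$\mathcal R_\lambda\,\lambda^{-U(S)}\,\mathbb P_S(\text{hit }x\text{ before }y)$$

(see [11]). The time spent at x is geometric with mean 𝓡_λλ^{−U(x)}.

By the description of the low-energy states, the expected time spent elsewhere is smaller by a factor O(1/λ). For x = **o** and |Λ| odd, we also use that the next move from a single vacancy leads to **e** with probability 1 − O(1/λ).

A geometric variable of mean m, divided by m, is within O(1/m) of Exp(1) in Wasserstein distance. Both hitting-time statements follow.

**The gap.** Let Φ(S) be the least possible maximum of U on a path from S to **e**, and put Γ̃ = max_{S≠**e**}(Φ(S) − U(S)). By [1, Lemma 3.6 and Proposition 3.24], the gap has order λ^{−Γ̃} and the mixing time is λ^{Γ̃+o(1)}.

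Let (ω_t) be an optimal path from **o** to **e**. For S ≠ ∅, the states S ∩ ω_t lead from S to **e**, and

$$U(S\cap\omega_t)=U(S)+U(\omega_t)-U(S\cup\omega_t)\le U(S)+\Gamma-U(\mathbf o).$$

So Γ̃ ≤ Γ′, and S = **o** gives equality. ∎

## 7. Proof of Theorem 3

Here Γ = K + 1, and there are K rows, each a cycle of length L. Let L be large and put D = L^{2/3}. Call a quantity *negligible* if it is O(4^K L^{−C}) for every C. Distances between states are Hamming distances. Complementation followed by a unit shift preserves U and exchanges **e** and **o**; we call this symmetry *duality*.

### 7.1 The interface graph

Let 𝒢 have as vertices the pairs (l, r) of maps ℤ_K → ℤ with increments ±1 and lᵢ ≡ rᵢ ≡ i (mod 2), taken modulo a common shift by L. The *size* of a vertex is Σ(rᵢ − lᵢ + 1). A directed edge raises one rᵢ by 2 or lowers one lᵢ by 2.

A closed ±1 walk has equally many local maxima and minima. So in-degree equals out-degree at every vertex, and the edges of 𝒢 split into bi-infinite directed paths. Let J be their number.

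Counting the edges that leave K consecutive even sizes gives

$$KJ=2\cdot\frac L2\binom K{K/2}\cdot K\binom{K-2}{K/2-1},\qquad\text{so}\qquad J=L\binom K{K/2}\binom{K-2}{K/2-1}.$$

By (5), it suffices to prove that 𝓡 = (1 + O(L^{−1/3}))KL/(νJ).

### 7.2 States with U ≤ K

A *row band* is a state that meets each row in a single proper arc. It has U = K. *Column bands* are defined similarly, and have U ≤ K only if K = L.

Any other state with U ≤ K has an empty or full row, and an empty or full column. These are either both empty (*type 0*) or both full (*type 1*).

States of different types are at distance at least 3. Indeed, they differ where an empty row of one crosses a full column of the other, and also at two neighbours of that site. Since bands are never adjacent, no connected component of {U ≤ K} contains both types.

Call a state *low* if it has type 0, or is a row band with a row of size 1, or is a column band with a column of size 1. Define *high* dually.

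In a row band, the odd sites of each arc have their vertical neighbours in the adjacent arcs. Each arc has one more even site than odd sites, so consecutive arcs differ in exactly two columns. Hence both endpoints move by ±1, except possibly when both arcs have size 1 or both have size L − 1. Call these two exceptional kinds of step *jumps*.

Call a band *rough* if it has at most 20 jumps and some endpoint moves by at least D/100 along a jump-free stretch of at most K steps. Such a band is specified by 2K signs and L^{O(1)} further choices. By Hoeffding's inequality, the number of rough bands is negligible.

A jump-free row band that is not rough is a vertex of 𝒢. It has an empty or full column, so it is not a column band.

**Lemma 8.** Let S be a row band that is not rough and has a row of size at most 7. Then S has no row of size at least L − 7, and no high state is within distance 2 of S.

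*Proof.* Row sizes change by at most 2 per step. A row of size at least L − 7 would therefore require at least L − 14 steps that are not jumps. This leaves at most 14 jumps and makes S rough.

A high state within distance 2 must therefore be a column band with a column of size L − 1. Then S meets at least L − 2 columns, and contains all but at most three sites of some column.

At each jump, one of the two single-site rows misses that column, by parity. So there are at most six jumps. Each maximal jump-free stretch contains a row of size at most 7, and hence meets at most 7 + D/50 columns. This contradicts the count L − 2. ∎

### 7.3 Lower bound on 𝓡

Let g equal 0 on [0, KD], equal 1 on [K(L−D), KL], and be linear in between.

Set f = 0 on the components of {U ≤ K} containing a state of type 0, and f = 1 on those containing a state of type 1. Every other component is a single band S. There set f = 0 if S is low, f = 1 if S is high but not low, and f = g(|S|) otherwise.

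A band adjacent to a state of type 0 is low, and dually. So a state that is not high and has f ≠ 0 is a jump-free band with |S| > KD. The dual statement also holds.

At altitude K + 1, give each state with U = K + 1 the average of f over its neighbours with U = K, if it has any. Two states with U = K have at most one common neighbour with U = K + 1. Dirichlet's principle gives

$$\frac1{\mathcal R}\le\frac12\sum_{\{S,S'\}}\bigl(f(S)-f(S')\bigr)^2,\tag{6}$$

where the sum is over pairs at distance 2 with U = K. Pairs containing a rough band contribute a negligible amount.

Consider any other pair with f(S) ≠ f(S′). One of the two states is a band. After transposing if necessary, assume that S is a row band.

Suppose S has a row of size at most 7. By Lemma 8 neither state is high. So one of them, T, is a jump-free band with |T| > KD.

- If T is a row band, all its rows have size greater than D/2. This is impossible, since T is within distance 2 of S.
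- If T is a column band, it contains a full row. This contradicts Lemma 8.

By duality, all rows of S therefore have size between 9 and L − 9. So S and S′ are both jump-free row bands, neither low nor high, and f is given by g on both. Since arcs have even endpoints, S and S′ form an edge of 𝒢.

Exactly J edges of 𝒢 join any two consecutive even sizes. The increments of g between such sizes sum to 1, and each is at most 2/(K(L−2D)). Thus (6) gives

$$\frac1{\mathcal R}\le\frac{\nu J}{K(L-2D)}+\text{a negligible term}.$$

### 7.4 Upper bound on 𝓡

Put M = ⌈log²L⌉. Call a vertex of 𝒢 *bad* if l or r has range at least D/100, or has M equal consecutive increments. Discard each of the J paths that visits a bad vertex of size in [0, KL]. The number of discarded paths is negligible.

On each remaining path, start at size KL/2. Go backwards until an arc has size 1, and forwards until an arc has size L − 1. The resulting segment consists of row bands that are not column bands, and has at most KL/2 edges.

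Each edge corresponds to two unit resistors: add an even site, then an odd site. The resistor determines the edge, except possibly for the first and last edges of a segment. When K = L we also use the transposed segments. Without their first and last edges, all the segments use disjoint sets of resistors.

**Joining the segments to e.** First, any state with an empty row and U ≤ K − 1 is connected to **e** within {U ≤ K}. To see this, take the first row above the empty row that contains an odd site. Remove that site, then remove its lower neighbour, and repeat. Finally remove the remaining even sites.

At the start of a segment, exactly one row i has size 1. If row i+1 has size 3, take the maximal increasing run rᵢ < r_{i+1} < … < r_{i+k}. Row sizes are nondecreasing along this run, so we may lower r_{i+k},…,r_{i+1} by 2 in turn. Now rows i and i+1 have size 1.

Repeat this operation from row i+1, obtaining three consecutive rows of size 1. Removing the site in the middle row gives a state with an empty row and U = K − 1.

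Together with the first edge of the segment, this *tail* uses O(M) unit resistors. Every band on it has O(M) rows of size 1. The start of the segment can be recovered from such a band, the row i, the two run lengths and the number of moves made. At most two segments share a start. So each resistor lies on at most M^{O(1)} tails. Join the other ends to **o** by duality.

**The flow.** We now have P routes from **e** to **o**, where νJ − P is negligible. Send flow 1/P along each. The disjoint middle parts have total energy at most KL/P, and the tails have energy at most M^{O(1)}/P. Thomson's principle and the triangle inequality give

$$\sqrt{\mathcal R}\le\sqrt{KL/P}+\sqrt{M^{O(1)}/P}.$$

Hence 𝓡 ≤ (1 + O(L^{−1/3}))KL/(νJ). Together with Section 7.3, this proves Theorem 3. ∎

## References

1. F. R. Nardi, A. Zocca, S. C. Borst, Hitting time asymptotics for hard-core interactions on grids, *J. Stat. Phys.* 162 (2016); arXiv:1503.06757.
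2. A. Zocca, Tunneling of the hard-core model on finite triangular lattices, arXiv:1701.07004.
3. S. Baldassarri, V. Jacquier, A. Zocca, Critical configurations of the hard-core model on square grid graphs, *Combin. Probab. Comput.* (2025); arXiv:2308.05041.
4. F. den Hollander, F. R. Nardi, S. Taati, Metastability of hard-core dynamics on bipartite graphs, arXiv:1710.10232.
5. C. Borgs, J. Chayes, A. Frieze, J. H. Kim, P. Tetali, E. Vigoda, V. Vu, Torpid mixing of some Monte Carlo Markov chain algorithms in statistical physics, *FOCS* (1999).
6. D. Galvin, Sampling independent sets in the discrete torus, *Random Structures Algorithms* 33 (2008).
7. G. F. Clements, B. Lindström, A generalization of a combinatorial theorem of Macaulay, *J. Combin. Theory* 7 (1969).
8. B. Bollobás, I. Leader, Compressions and isoperimetric inequalities, *J. Combin. Theory Ser. A* 56 (1991).
9. S. L. Bezrukov, U. Leck, A simple proof of the Karakhanyan–Riordan theorem on the even discrete torus, *SIAM J. Discrete Math.* 23 (2009).
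10. L. J. Billera, S. A. Blanco, Bandwidth of the product of paths of the same length, arXiv:1209.3201.
11. A. Bovier, F. den Hollander, *Metastability: A Potential-Theoretic Approach*, Springer, 2015.
12. S. Kim, I. Seo, Metastability of stochastic Ising and Potts models on lattices without external fields, arXiv preprint, 2021.
13. N. G. de Bruijn, C. van Ebbenhorst Tengbergen, D. Kruyswijk, On the set of divisors of a number, *Nieuw Arch. Wiskunde* 23 (1951).
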